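\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\pd}{\partial}
\newcommand{\tpi}{\widetilde{\pi}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
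\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Lehmer's question and Drinfeld modular forms]{Lehmer's question, lacunarity, \\ and Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which coefficients of an arbitrary Drinfeld modular form vanish, up to $O((\log X)^c)$ exceptions among the first $X$. All other zeros fill out finitely many residue classes, which are described by theta operators and Goss polynomials. In particular no Drinfeld modular form of positive weight is lacunary, and the non-zero coefficients of the Drinfeld discriminant have density exactly $2/q$, the largest value allowed by a congruence condition of Gekeler. We also find the size of almost all coefficients, and we prove the corresponding results for Taylor expansions at every point of the Drinfeld upper half-plane.
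\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

In \cite{Lehmer47}, Lehmer asked whether any coefficient of the discriminant form
\[
  \bq \prod_{n=1}^\infty (1-\bq^n)^{24} = \sum_{n=1}^\infty \tau(n) \bq^n
\]
is zero. Serre~\cite{Serre81} proved that the integers $n$ with $\tau(n) \neq 0$ have a positive density, and by multiplicativity this density is $1$ precisely when no $\tau(n)$ vanishes. He also showed that in weight at least $2$ the lacunary forms, those for which almost all coefficients are zero, are the linear combinations of forms with complex multiplication. His arguments treat coefficients as Hecke eigenvalues, and thus as traces of Frobenius.

Here we take up these problems over $A = \FF_q[\theta]$, where $q$ is a power of a prime~$p$. A Drinfeld modular form is a function on the half-plane $\Omega$ with an expansion $f = \sum a_n u^n$ in the parameter $u = 1/e_C(\tpi z)$ (see \S\ref{S:forms} for definitions). The main example is the Drinfeld discriminant,
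\[
  \Delta = \sum_{n=1}^\infty \tau_C(n)\, u^{(q-1)n}, \quad \tau_C(n) \in A.
\]
Its coefficients were studied by Gekeler~\cite{Gekeler85}, \cite{Gekeler88}, \cite{Gekeler99} (see also~\cite{Gekeler25}), who found that $\deg \tau_C(n) \leqslant n-1$ and that
\begin{equation} \label{E:gaps}
  \tau_C(n) \neq 0 \quad \Rightarrow \quad n \equiv 0, 1 \pmod{q}.
\end{equation}
The converse of~\eqref{E:gaps} is false, since for instance $\tau_C(n) = 0$ for $q+1 < n \leqslant q^2-q$. So Lehmer's question becomes that of how often the converse fails. Gekeler's product formula shows that the bound on the degree is attained for $n \equiv 1$, $q+1 \pmod{q^2}$, but this accounts for only a proportion $1/q$ of the indices in~\eqref{E:gaps}.

Serre's method is not available, because coefficients are now indexed by integers and Hecke operators by polynomials. Armana~\cite{Armana11} and El-Guindy~\cite{ElGuindy17} used Hecke operators to compute certain coefficients of eigenforms, and El-Guindy deduced the vanishing of infinite families of them, but the indices reached in this way form thin sets. To our knowledge it has not been known what the density of the non-zero coefficients of $\Delta$ is, nor whether such a density exists for a general form.

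We prove (Theorem~\ref{T:Delta}) that the converse of~\eqref{E:gaps} almost always holds:
\begin{equation} \label{E:introDelta}
  \#\{ n \leqslant X \mid n \equiv 0, 1 \ (\mathrm{mod}\ q),\ \tau_C(n) = 0 \} \ll (\log X)^{q-1}.
\end{equation}
This settles the density form of Lehmer's question for $\Delta$. It is an explicit case of a result on all modular and quasi-modular forms $f$, of any level and any weight $k \geqslant 1$. Let $Q > k$ be a power of $p$. We single out certain \emph{admissible} classes modulo $(q-1)Q$, which depend only on the type of $f$ and on which of the hyperderivatives $\Theta^r(f)$, $r < Q$, are zero. We show (Theorem~\ref{T:main}) that $a_n = 0$ when $n$ is not admissible, and that for some $c \geqslant 0$ and all $2 \leqslant T \leqslant X$,
\begin{equation} \label{E:intromain}
  \#\bigl\{ X < n \leqslant 2X \bigm| n \textup{ admissible},\ |a_n| \leqslant q^{n/(q-1) - T} \bigr\} \ll \frac{X}{T} (\log T)^c.
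\end{equation}
Since $|a_n| \ll q^{n/(q-1)}$, this gives the order of magnitude of almost every coefficient. The choice $T=X$ shows that only $O((\log X)^{c+1})$ admissible coefficients up to $X$ vanish. Therefore the non-zero coefficients of a non-zero form have a positive rational density (Corollary~\ref{C:density}), and in contrast to the classical case there are no lacunary forms, even in weight~$1$. A power of $\log X$ is the correct order of the exceptional set in general, as arbitrarily large powers occur (Example~\ref{Ex:sharp}).

O'Sullivan and Risager~\cite{OR13} posed a version of Lehmer's question for Taylor coefficients at CM points, and they answered it for the classical discriminant at several such points. In our setting we obtain a result at every point $z_0 \in \Omega$ (Theorem~\ref{T:Taylor}): for some $c \geqslant 0$,
\[
  \#\{ n \leqslant X \mid \Theta^n(f) \neq 0,\ \Theta^n(f)(z_0) = 0 \} \ll (\log X)^{c+1}.
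\]

These results all come from a theorem of Skolem--Mahler--Lech type for functions that are holomorphic off a compact set and grow moderately near it (Theorem~\ref{T:dichotomy}). When the compact set is finite the coefficients satisfy a linear recurrence, and their zeros were described by Derksen~\cite{Derksen07}. Our induction in Proposition~\ref{P:count} is modeled on his Frobenius splitting argument, with inequalities in place of identities. The description of coefficients as moments of a distribution of residues goes back for Drinfeld cusp forms to Teitelbaum~\cite{Teitelbaum91}. To identify the admissible classes we use a formula of Papanikolas and Zeng~\cite{PZ17} for $\Theta^r(u^n)$ in terms of Goss polynomials.

\section{Modular forms and hyperderivatives} \label{S:forms}

Let $K = \FF_q(\theta)$ and $K_\infty = \FF_q((1/\theta))$, and let $\C$ be the completed algebraic closure of $K_\infty$, with $|\theta| = q$. We write $\cO$ for its valuation ring and identify the residue field with the subfield $\Fbar \subseteq \C$. Radii of discs are always taken in $q^{\QQ}$. For $z$ in $\Omega = \C \setminus K_\infty$ we put $|z|_i = \dist(z,K_\infty)$. Holomorphic means rigid analytic. A closed disc or annulus with a compact set removed is an increasing union of connected affinoids, and so the identity theorem holds on it.

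The Carlitz exponential is $e_C(z) = \sum_{i \geqslant 0} z^{q^i}/D_i$, where $D_0 = 1$ and $D_i \in A$ has degree $iq^i$. Its kernel is $A\tpi$, where $|\tpi| = q^{q/(q-1)}$, and $e_C(az) = C_a(e_C(z))$ for additive polynomials $C_a$ over $A$ (see~\cite[Ch.~3]{Goss}). We have
\begin{equation} \label{E:isometry}
  \frac{e_C(\tpi z)}{\tpi} = z \prod_{0 \neq a \in A} \Bigl( 1 - \frac{z}{a} \Bigr) \in z + z^q \cO[[z]],
\end{equation}
and so this function is an isometric automorphism of the open unit disc. The set
\[
  S_C := e_C(\tpi K_\infty) = e_C\bigl( \tpi \theta^{-1} \FF_q[[1/\theta]] \bigr)
\]
is compact, and its largest elements have absolute value $R_C := |\tpi|/q = q^{1/(q-1)}$. The map $z \mapsto w = e_C(\tpi z)$ identifies $A \backslash \Omega$ with $\C \setminus S_C$, and we set $u = 1/w$.

The hyperderivatives of a holomorphic function $f$ on $\Omega$ are the holomorphic functions defined by $f(z+x) = \sum_r \pd^r f(z) x^r$ for small $x$ (see~\cite{UchinoSatoh98}). They obey the rules $\pd^r(fg) = \sum_i \pd^i f\, \pd^{r-i} g$ and $\pd^r \pd^s = \binom{r+s}{r} \pd^{r+s}$. The theta operators are $\Theta^r := (-\tpi)^{-r} \pd^r$. The Goss polynomials $G_{r+1}$ and their coefficients $\beta_{r,i} \in K$ are defined by
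\[
  \frac{u}{1 - u e_C(x)} = \sum_{r=0}^\infty G_{r+1}(u) x^r, \qquad G_{r+1}(u) = \sum_{i=0}^r \beta_{r,i} u^{i+1},
\]
and $G_Q(u) = u^Q$ for each power $Q$ of $p$ \cite[\S 3]{Gekeler88}.

\begin{thm}[{Papanikolas-Zeng \cite[\S 4]{PZ17}; cf.\ \cite[Lem.~3.5]{BP08}}] \label{T:PZ}
The operator $\Theta^r$ acts term by term on $u$-expansions, and for $s \geqslant 1$,
\[
  \Theta^r(u^s) = \sum_{i=0}^r \binom{s+i-1}{i} \beta_{r,i}\, u^{s+i}.
\]
\end{thm}

For non-zero $N \in A$, let $\Gamma_1(N) \subseteq \SL_2(A)$ consist of the matrices that are upper triangular and unipotent modulo $N$. A modular form of weight $k$ for $\Gamma_1(N)$ is a holomorphic function on $\Omega$, also holomorphic at the cusps, with $f(\gamma z) = (cz+d)^k f(z)$ for all $\gamma = \left( \begin{smallmatrix} a & b \\ c & d \end{smallmatrix} \right) \in \Gamma_1(N)$. The discriminant $\Delta$ has no zeros on $\Omega$, and by~\cite[\S 8]{Gekeler88} the function $E = \pd^1 \Delta/(\tpi \Delta)$ satisfies
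\[
  E(\gamma z) = (cz+d)^2 \biggl( E(z) - \frac{c}{\tpi (cz+d)} \biggr), \quad \gamma \in \SL_2(A).
\]

\begin{defn} \label{D:form}
A \emph{form of weight $k \geqslant 1$} is a finite sum $f = \sum_i f_i E^i$, where each $f_i$ is a modular form of weight $k-2i$ for some $\Gamma_1(N)$. We write its $u$-expansion as $f = \sum_{n \geqslant 0} a_n u^n$, and we say that $f$ has \emph{type} $m \in \ZZ/(q-1)\ZZ$ if $a_n = 0$ for all $n \not\equiv m \pmod{q-1}$.
\end{defn}

By averaging over the substitutions $z \mapsto \zeta z$, $\zeta \in \FF_q^\times$, every form is a sum of forms of distinct types. If $f$ is modular for the principal congruence subgroup of level $N$, then $f(Nz)$ is modular for $\Gamma_1(N^2)$. Thus the definition covers the expansion at any cusp of a modular form for any congruence subgroup.

\begin{lem} \label{L:forms}
Let $f$ be a form of weight $k$ for $\Gamma_1(N)$.
\begin{enumerate}
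\item[(a)] On $\Omega$ we have $|f(z)| \ll \max(1, |z|_i^{-k})$.
\item[(b)] For $z \in \Omega$ and $r \geqslant 0$, there is a polynomial $p_r$ with $p_r(0) = \pd^r f(z)$ such that
\[
  \pd^r f(\gamma z) = (cz+d)^{k+2r}\, p_r \Bigl( \frac{c}{cz+d} \Bigr), \quad \forall\, \gamma \in \Gamma_1(N).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $(a,b) \neq (0,0)$ in $A^2$ we have $|az+b| \geqslant \min(1,|z|_i)$, which gives (a) for Eisenstein series. It then holds for all modular forms of type $0$ for $\GL_2(A)$, as these are isobaric polynomials in Eisenstein series~\cite[\S 5]{Gekeler88}. A modular form $f$ of weight $k$ for $\Gamma_1(N)$ is a root of $\prod_\gamma \bigl(Y - (cz+d)^{-k} f(\gamma z)\bigr)$, where $\gamma$ runs over $\Gamma_1(N) \backslash \GL_2(A)$. The coefficients of this monic polynomial are such forms, of weights $k, 2k, \dots$, so (a) holds for $f$. Finally $|\tpi E(z)| \leqslant |z|_i^{-1}$, because $\Delta$ is a unit on the open disc of radius $|z|_i$ about $z$. This proves (a).

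For (b), put $j = cz+d$ and $\eta = c/j$. There are holomorphic functions $F_i$ independent of $\gamma$, with $F_0 = f$, such that $f(\gamma z) = j^k \sum_i \eta^i F_i(z)$. Since $\gamma z + j^{-2} x = \gamma\bigl( z + x/(1-\eta x) \bigr)$, we obtain
\[
  f(\gamma z + j^{-2} x) = j^k \sum_i \eta^i (1-\eta x)^{i-k} F_i \Bigl( z + \frac{x}{1 - \eta x} \Bigr),
\]
and we compare coefficients of $x^r$.
\end{proof}

\section{Residues and Laurent coefficients} \label{S:Laurent}

Modular forms play no role in this section. We fix a compact set $S \subseteq \C$ with $R := \max_{x \in S} |x| > 0$, and a holomorphic function $\varphi$ on $\C \setminus S$ with expansion
\[
  \varphi(w) = \sum_{n=0}^\infty a_n w^{-n}, \quad |w| > R.
\]
We assume that for some $M > 0$ and some integer $k \geqslant 1$,
\begin{equation} \label{E:tempered}
  |\varphi(w)| \leqslant M \dist(w,S)^{-k}, \quad |w| = R, \ w \notin S.
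\end{equation}
Let $Q > k$ be a power of $p$. Let $\ell$ be a positive integer prime to $p$ such that $|(x/x')^\ell - 1| < 1$ for all $x$, $x' \in S$ of absolute value $R$. It exists because $S$ meets only finitely many open discs of radius $R$. Our goal is the following dichotomy.

\begin{thm} \label{T:dichotomy}
We have $|a_n| \ll R^n$, and for each residue class $\cC$ modulo $\ell Q$ one of the following holds.
\begin{enumerate}
\item[(a)] $\limsup_{n \in \cC} |a_n|^{1/n} < R$.
\item[(b)] There is $c \geqslant 0$ such that, uniformly for $2 \leqslant T \leqslant X$,
\[
  \#\bigl\{ n \in \cC \bigm| X < n \leqslant 2X,\ |a_n| \leqslant R^n q^{-T} \bigr\} \ll \frac{X}{T} (\log T)^c.
\]
\end{enumerate}
\end{thm}

\begin{rem} \label{R:zeros}
In case (b), taking $T = X$ and summing over dyadic intervals shows that $a_n = 0$ for only $O((\log X)^{c+1})$ indices $n \leqslant X$ in $\cC$.
\end{rem}

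We begin with two normalizations, which remain in force for the rest of the section. After scaling $w$ we assume that $R = 1$ and $1 \in S$. Fix $n_0 \in \cC$, and replace $\varphi(w)$ by $\ell^{-1} \sum_{\zeta^\ell = 1} \zeta^{n_0} \varphi(\zeta w)$ and $S$ by $\bigcup_\zeta \zeta S$. This preserves~\eqref{E:tempered} and the coefficients $a_n$ with $n \in \cC$. Now $\varphi(\zeta w) = \zeta^{-n_0} \varphi(w)$, and the part of $S$ on the unit circle is the disjoint union of the sets $\zeta S_1$, where
\[
  S_1 := \{ x \in S \mid |x-1| < 1 \}.
\]
The rest of $S$ is compact, so it lies in $|w| \leqslant R_1$ for some $R_1 < 1$.

Let $B$ be a closed disc $|w-x| \leqslant r$. Since $S \setminus B$ is compact, some annulus $r < |w-x| < r'$ is disjoint from $S$. For $\psi$ holomorphic on a disc slightly larger than $B$, we let $\Res_B(\psi\varphi)$ be the coefficient of $(w-x)^{-1}$ in the Laurent series of $\psi\varphi$ on such an annulus. It is the residue of the differential $\psi\varphi\,dw$, and as such it does not depend on the coordinate on the larger disc. By the residue theorem, $\Res_B = \sum_i \Res_{B_i}$ whenever the $B_i \subseteq B$ are finitely many disjoint closed discs covering $S \cap B$ (for both facts see~\cite[\S 2.3]{FvdP}). If $x \in S_1$ and $r < 1$, then $\dist(w,S) = |w-x|$ on the annulus, and so~\eqref{E:tempered} and Cauchy's estimate give
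\begin{equation} \label{E:resbound}
  |\Res_B(\psi\varphi)| \leqslant M r^{1-k} \sup_B |\psi|.
\end{equation}

For $y \in \ZZ_p$ the binomial series defines a holomorphic function $w^y$ of absolute value~$1$ on $|w-1| < 1$. As the characteristic is $p$, we have
\begin{equation} \label{E:frob}
  \bigl| (1+v)^{p^n t} - 1 - t v^{p^n} \bigr| \leqslant |v|^{2p^n}, \quad |v| < 1,\ t \in \ZZ_p.
\end{equation}
For a closed disc $B$ of radius less than $1$ meeting $S_1$, we set
\[
  \nu_y(B) := \Res_B(w^{y-1} \varphi),
\]
which is a continuous function of $y \in \ZZ_p$ by~\eqref{E:resbound} and~\eqref{E:frob}. We write $\nu_y(S_1)$ for its value on any such disc containing $S_1$. For $n \in \cC$ the differential $w^{n-1}\varphi\,dw$ is invariant under $w \mapsto \zeta w$, so the residue theorem on the closed unit disc yields
\begin{equation} \label{E:moment}
  a_n = \ell\, \nu_n(S_1) + O(R_1^n), \quad n \in \cC,\ n \geqslant 1.
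\end{equation}

\begin{lem} \label{L:dead}
If $\nu_y(B) = 0$ for all $B$, then $\nu_{y'}(S_1) = 0$ for all $y' \in y + Q\ZZ_p$.
\end{lem}

\begin{proof}
Write $y' = y + Qt$, and cover $S_1$ by disjoint closed discs $B_i$ of radius $r<1$ with centers $x_i \in S_1$. As each $\nu_y(B_i)$ is zero,
\[
  \nu_{y'}(S_1) = \sum_i \Res_{B_i} \bigl( w^{y-1} (w^{Qt} - x_i^{Qt}) \varphi \bigr).
\]
By~\eqref{E:resbound} and~\eqref{E:frob} this has absolute value at most $M r^{1-k+Q}$, and we let $r \to 0$.
\end{proof}

\begin{prop} \label{P:count}
Let $\delta < 1$, let $\cB$ be the set of closed discs of radius $\delta$ that meet $S_1$, and put $c = \max(\#\cB - 2, 0)$. Let $Y \subseteq \ZZ_p$ be compact, and suppose that for each $y \in Y$ there is $B \in \cB$ with $\nu_y(B) \neq 0$. Then for every $0 < \varepsilon < 1$, the set
\[
  \bigl\{ y \in Y \bigm| |\nu_y(S_1)| \leqslant \varepsilon^{p^n} \bigr\}
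\]
meets $O(n^c)$ residue classes modulo $p^n$ as $n \to \infty$.
\end{prop}

\begin{proof}
Let $\cF$ be the algebra of all functions $\cB \to \Fbar$. For $P \in \cF$ and an $\Fbar$-subspace $V \subseteq \cF$, we set
\[
  \nu_y(P) := \sum_{B \in \cB} P(B) \nu_y(B), \qquad \lVert \nu_y \rVert_V := \sup_{P \in V} |\nu_y(P)|.
\]
Let $N_V(n,\varepsilon)$ be the number of classes modulo $p^n$ that contain some $y \in Y$ with $\lVert \nu_y \rVert_V \leqslant \varepsilon^{p^n}$. We claim that if $V$ contains the constant function $1$ and has codimension $j$, then for all $0 < \varepsilon < 1$ and large $n$,
\begin{equation} \label{E:claim}
  N_V(n,\varepsilon) = \begin{cases} 0 & \textup{if $j = 0$,} \\ O(n^{j-1}) & \textup{if $j \geqslant 1$.} \end{cases}
\end{equation}
The proposition is the case $V = \Fbar \cdot 1$. If $j=0$, then $\lVert \nu_y \rVert_{\cF} = \max_B |\nu_y(B)|$ is continuous and positive on $Y$, and~\eqref{E:claim} follows by compactness. We now take $j \geqslant 1$ and proceed by induction. Since $N_V(n,\varepsilon)$ increases with $\varepsilon$ and $N_V(n,\varepsilon) \leqslant p^i N_V(n-i,\varepsilon^{p^i})$, it is enough to treat one value of $\varepsilon$.

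The stabilizer $\cA := \{ P \in \cF \mid PV \subseteq V \}$ is a subalgebra of $\cF$ containing $1$, so it consists of the functions that are constant on the blocks of some partition of $\cB$. Because $\cA \subseteq V \neq \cF$, some block $\cU$ contains at least two discs. Choose a center $x_B$ for each $B \in \cU$, let $x$ be one of these centers, and put $r = \max_{B \in \cU} |x_B - x|$. Then $\delta < r < 1$. Fix $\varpi \in \C$ with $|\varpi| = r$, and define a coordinate $\xi$ by $w = x(1 + \varpi \xi)$. In this coordinate each $B \in \cU$ is a disc of radius $\delta/r < 1$ inside $\cO$. Hence there are constants $\Xi(B) \in \Fbar$ and a number $\sigma$ with $r \leqslant \sigma < 1$ such that
\[
  |\xi - \Xi(B)| \leqslant \sigma \quad \textup{on $B$}, \quad \forall\, B \in \cU.
\]
We extend $\Xi$ by zero to an element of $\cF$. It is not constant on $\cU$, since it is zero at the disc containing $x$ and non-zero at a disc at distance $r$ from $x$. Therefore $\Xi^{p^n} \notin \cA$, and
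\[
  V_n := V + \Xi^{p^n} V
\]
is strictly larger than $V$. The values of $\Xi$ lie in a finite field, so there are only finitely many distinct spaces $V_n$.

Take $\varepsilon = r\sigma$. Suppose that $y$ and $y' = y + p^n t$ lie in $Y$, where $t \in \ZZ_p^\times$, and that $\lVert \nu_y \rVert_V$ and $\lVert \nu_{y'} \rVert_V$ are both at most $\varepsilon^{p^n}$. On each $B \in \cU$, we see from~\eqref{E:frob} that
\[
  \bigl| (w/x)^{p^n t} - 1 - t \varpi^{p^n} \Xi(B)^{p^n} \bigr| \leqslant \varepsilon^{p^n}.
\]
Let $P \in V$, and let $P'$ be its product with the characteristic function of $\cU$. That function lies in $\cA$, so $P' \in V$. By~\eqref{E:resbound},
\[
  \bigl| x^{-p^n t} \nu_{y'}(P') - \nu_y(P') - t \varpi^{p^n} \nu_y(\Xi^{p^n} P) \bigr| \leqslant M \delta^{1-k} \varepsilon^{p^n}.
\]
The first two terms on the left have absolute value at most $\varepsilon^{p^n}$, and dividing by $t\varpi^{p^n}$ gives
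\[
  |\nu_y(\Xi^{p^n} P)| \leqslant \max(1, M\delta^{1-k})\, \sigma^{p^n}.
\]
Thus $\lVert \nu_y \rVert_{V_n} \leqslant (\sigma^{1/2})^{p^n}$, once $n$ exceeds a bound independent of $y$ and $y'$.

Each class counted by $N_V(n+1,\varepsilon)$ is contained in a class counted by $N_V(n,\varepsilon)$. We have just shown that a class modulo $p^n$ containing two or more of them is also counted by $N_{V_n}(n,\sigma^{1/2})$. So for large $n$,
\[
  N_V(n+1,\varepsilon) \leqslant N_V(n,\varepsilon) + (p-1) N_{V_n}(n,\sigma^{1/2}).
\]
By the induction hypothesis the last term is eventually zero if $j=1$, and it is $O(n^{j-2})$ if $j \geqslant 2$. Summing over $n$ proves~\eqref{E:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dichotomy}]
The continuous function $\nu_y(S_1)$ is bounded, so by~\eqref{E:moment} the $a_n$ are bounded on each class $\cC$. Let $Y = n_0 + Q\ZZ_p$. If there is $y \in Y$ with $\nu_y(B) = 0$ for all $B$, then (a) follows from Lemma~\ref{L:dead} and~\eqref{E:moment}.

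Otherwise the open sets $\{ y \mid \nu_y(B) \neq 0 \}$ cover $Y$. We extract a finite subcover and let $\delta$ be the least radius occurring in it. Since residues are additive, the hypothesis of Proposition~\ref{P:count} holds for this $\delta$. Now suppose that $n \in \cC$, that $T \leqslant X < n \leqslant 2X$, and that $|a_n| \leqslant q^{-T}$. By~\eqref{E:moment} there are constants $\varepsilon < 1$ and $T_0 \geqslant p$ such that $|\nu_n(S_1)| \leqslant \varepsilon^T$ provided $T \geqslant T_0$. Choose $i$ with $p^i \leqslant T < p^{i+1}$. Then Proposition~\ref{P:count} confines $n$ to $O(i^c)$ classes modulo $p^i$, each of which has $O(X/T)$ elements in $(X,2X]$. This proves (b) for $T \geqslant T_0$, and for $T < T_0$ it is trivial.
\end{proof}

\begin{rem} \label{R:exponent}
The proof shows that if the hypothesis of Proposition~\ref{P:count} can be verified for $Y = n_0 + Q\ZZ_p$ and a particular $\delta$, then (b) holds with $c = \max(\#\cB - 2,0)$.
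\end{rem}

\section{Theta operators and vanishing coefficients} \label{S:vanishing}

Let $f = \sum a_n u^n$ be a form of weight $k$ and type $m$, and let $Q > k$ be a power of~$p$.

\begin{defn} \label{D:admissible}
An integer $n \geqslant 1$ is \emph{admissible} for $f$ if $n \equiv m \pmod{q-1}$ and there are $0 \leqslant i \leqslant r < Q$ with
\[
  \binom{n-1}{i} \beta_{r,i} \neq 0 \quad \textup{and} \quad \Theta^{Q-1-r}(f) \neq 0.
\]
\end{defn}

By Lucas's theorem this condition depends only on $n$ modulo $(q-1)Q$. The next theorem shows in particular that it does not depend on the choice of $Q$.

\begin{thm} \label{T:main}
We have $|a_n| \ll q^{n/(q-1)}$, and the following hold.
\begin{enumerate}
\item[(a)] If $n \geqslant 1$ is not admissible for $f$, then $a_n = 0$.
\item[(b)] There is $c \geqslant 0$ such that~\eqref{E:intromain} holds uniformly for $2 \leqslant T \leqslant X$. In particular, $a_n = 0$ for only $O((\log X)^{c+1})$ admissible $n \leqslant X$.
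\end{enumerate}
\end{thm}

To exclude the first case of Theorem~\ref{T:dichotomy}, we need to know that different hyperderivatives of $f$ cannot cancel one another near the boundary of $\Omega$.

\begin{lem} \label{L:boundary}
Let $D \subseteq \C$ be a closed disc meeting $K_\infty$, and let $P_0, P_1, \dots$ be finitely many holomorphic functions on $D$. If $\sum_r P_r\, \pd^r f$ is bounded on $D \cap \Omega$, then for each $r$ either $P_r = 0$ or $\pd^r f = 0$.
\end{lem}

\begin{proof}
Suppose not, and let $J$ be the largest index with $P_J \neq 0$ and $\pd^J f \neq 0$. Fix $z \in \Omega$ with $\pd^J f(z) \neq 0$, and let $p_r$ be the polynomials of Lemma~\ref{L:forms}(b), so that $p_J \neq 0$. Since $K \cap D$ is infinite, it contains some $x$ with $P_J(x)\, p_J\bigl(1/(z-x)\bigr) \neq 0$. For all $b$ in a suitable non-zero ideal of $A$,
\[
  \gamma_b := \begin{pmatrix} 1 + bx & -bx^2 \\ b & 1 - bx \end{pmatrix} \in \Gamma_1(N).
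\]
Its automorphy factor at $z$ is $j_b = 1 + b(z-x)$. As $|b| \to \infty$, we have $|j_b| \to \infty$, $b/j_b \to 1/(z-x)$, and $\gamma_b z = x + (z-x)/j_b \to x$. Lemma~\ref{L:forms}(b) then gives
\[
  j_b^{-k-2J} \sum_r P_r(\gamma_b z)\, \pd^r f(\gamma_b z) \longrightarrow P_J(x)\, p_J \Bigl( \frac{1}{z-x} \Bigr) \neq 0.
\]
As $k + 2J > 0$, the sum is unbounded on $D \cap \Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $n_0 \geqslant 1$ satisfy $n_0 \equiv m \pmod{q-1}$, and let $\cC$ be its class modulo $(q-1)Q$. Choose $s \geqslant 1$ with $s \equiv 1 - n_0 \pmod{Q}$. Since $G_Q(u) = u^Q$, Theorem~\ref{T:PZ} shows that $\Theta^{Q-1}(u^j)$ equals $u^{j+Q-1}$ if $j \equiv 1 \pmod{Q}$ and is zero otherwise. Computing $\Theta^{Q-1}(u^s f)$ first term by term and then by the product rule, we find
\begin{equation} \label{E:section}
  \sum_{n \in \cC} a_n u^{n+s+Q-1} = \sum_{r=0}^{Q-1} \Theta^r(u^s)\, \Theta^{Q-1-r}(f).
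\end{equation}
For $i < Q$ we have $\binom{s+i-1}{i} = (-1)^i \binom{-s}{i} \equiv (-1)^i \binom{n_0-1}{i} \pmod{p}$. So by Theorem~\ref{T:PZ}, $n_0$ is admissible exactly when some term on the right of~\eqref{E:section} has both factors non-zero. This proves (a).

Now write $f(z) = \varphi(e_C(\tpi z))$, with $\varphi$ holomorphic on $\C \setminus S_C$. If $|w| = R_C$, then by~\eqref{E:isometry} we have $w = e_C(\tpi z)$ with $|z| = 1/q$, and $\dist(w,S_C) = |\tpi| |z|_i$. Hence~\eqref{E:tempered} follows from Lemma~\ref{L:forms}(a). The elements of $S_C$ of absolute value $R_C$ lie in $\FF_q^\times \tpi/\theta$ up to smaller terms, so Theorem~\ref{T:dichotomy} applies with $\ell = q-1$.

It remains to rule out case (a) of that theorem when $n_0$ is admissible. In that case the left side of~\eqref{E:section} converges and is bounded for $|w| \geqslant R_C$. By the identity theorem it agrees with the right side at all such $w \notin S_C$. So the right side is bounded on $D \cap \Omega$, where $D$ is the disc $|z - 1/\theta| \leqslant q^{-2}$. Each $\Theta^r(u^s)$ is a polynomial in $u$, and $u$ is holomorphic and non-constant on $D$. Lemma~\ref{L:boundary} now shows that $n_0$ is not admissible.
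\end{proof}

\begin{cor} \label{C:density}
Let $f = \sum a_n u^n$ be a non-zero form of weight $k \geqslant 1$. Then $\{ n \mid a_n \neq 0 \}$ has a natural density, which is rational and at least $1/((q-1)pk)$.
\end{cor}

\begin{proof}
Forms of distinct types have disjoint supports, so we may assume that $f$ has a type $m$. By Theorem~\ref{T:main} the density is that of the admissible integers. Taking $i = r = Q-1$ in Definition~\ref{D:admissible}, we see that every positive multiple of $Q$ congruent to $m$ modulo $q-1$ is admissible. Finally we can choose $Q \leqslant pk$.
\end{proof}

\section{Coefficients of $\Delta$ and $h$} \label{S:Delta}

For monic $a \in A$, let $R_a(u) = u^{q^{\deg a}} C_a(1/u)$. The discriminant and Gekeler's form $h$ have the product expansions~\cite{Gekeler85}, \cite[\S\S 6, 9]{Gekeler88},
\begin{align*}
  \Delta &= -u^{q-1} \prod_{a\ \textup{monic}} R_a(u)^{(q^2-1)(q-1)} = \sum_{n=1}^\infty \tau_C(n)\, u^{(q-1)n}, \\
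  h &= -u \prod_{a\ \textup{monic}} R_a(u)^{q^2-1} = \sum_{n=0}^\infty h_n\, u^{(q-1)n+1}.
\end{align*}
They satisfy $f(\gamma z) = (\det \gamma)^{-m} (cz+d)^k f(z)$ for $\gamma \in \GL_2(A)$, with $(k,m) = (q^2-1,0)$ and $(q+1,1)$ respectively. One can read off~\eqref{E:gaps} from the formula $\Delta = -\sum_{a\ \textup{monic}} a^{q(q-1)} u(az)^{q-1}$ of L\'opez~\cite{Lopez10}, since $u(az)^{q-1} = u(az)^q C_a(1/u)$ involves only exponents congruent to $0$ or $-1$ modulo $q$. For these two forms we can make Theorem~\ref{T:main} explicit. We take $\deg 0 = -\infty$.

\begin{thm} \label{T:Delta}
Uniformly for $2 \leqslant T \leqslant X$, each of the sets
\begin{gather*}
  \{ X < n \leqslant 2X \mid n \equiv 0,1 \ (\mathrm{mod}\ q),\ \deg \tau_C(n) \leqslant n - T \}, \\
  \{ X < n \leqslant 2X \mid \deg h_n \leqslant n - T \}
\end{gather*}
has $O\bigl( X (\log T)^{q-2}/T \bigr)$ elements. In particular~\eqref{E:introDelta} holds, the integers $n$ with $\tau_C(n) \neq 0$ have density $2/q$, and $h_n = 0$ for only $O((\log X)^{q-1})$ integers $n \leqslant X$.
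\end{thm}

The proof rests on computing a single residue by means of the functional equation. Let $f = \sum a_n u^n$ be $\Delta$ or $h$, let $k$ be its weight, and let $n_1 = q-1$ or $1$ be its order in $u$. We have $R_a(u) = \prod_x (1 - xu)$, where $x$ runs over the roots of $C_a$. These lie in $S_C$, and so
\begin{equation} \label{E:coeffbound}
  a_{n_1} = -1, \qquad |a_n| \leqslant R_C^{\,n - n_1}.
\end{equation}
As before we write $f(z) = \varphi(e_C(\tpi z))$.

\begin{lem} \label{L:residue}
Let $\lambda = e_C(\tpi/\theta)$, and let $B$ be the disc $|w - \lambda| \leqslant R_C/q^2$. If $y \in \ZZ_p$ satisfies $\binom{k-1-y}{n_1-1} \not\equiv 0 \pmod{p}$, then $\Res_B \bigl( (w/\lambda)^{y-1} \varphi \bigr) \neq 0$.
\end{lem}

\begin{proof}
For $|x| < 1$, set
\[
  z = \frac{1}{\theta + x}, \qquad w = e_C(\tpi z), \qquad W = \frac{e_C(\tpi x)}{\tpi}.
\]
By~\eqref{E:isometry}, $W$ is a coordinate on the disc $|w - \lambda| < R_C/q$, and $|w - \lambda| = |W| R_C/q$. The annulus $1/q < |W| < 1$ is disjoint from $S_C$ and borders $B$, so we can compute the residue there. On this annulus,
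\[
  \varphi(w) = \pm (\theta+x)^k f(x) = \pm (\theta + x)^k \sum_n a_n (\tpi W)^{-n}, \qquad dw = -\frac{\tpi\, dW}{(\theta+x)^2}.
\]
Therefore the residue equals
\begin{equation} \label{E:ressum}
  \pm \tpi \theta^{k-2} \sum_n a_n \tpi^{-n} \psi_{n-1},
\end{equation}
where, with $v = x/\theta$, we have put $\psi := (1+v)^{k-2} (w/\lambda)^{y-1} = \sum_j \psi_j W^j$.

Now $\tpi z = (\tpi/\theta)(1+v)^{-1}$, and $|(\tpi/\theta)^{q^i-1}/D_i| < 1$ for $i \geqslant 1$. It follows that $w/\lambda$ lies in $1 + v\cO[[v]]$ and reduces to $(1+v)^{-1}$ in $\Fbar[[v]]$. Thus $\psi = \sum_j c_j v^j$, where $c_j \in \cO$ reduces to $\binom{k-1-y}{j}$. Since $x \in W + W^q \cO[[W]]$ by~\eqref{E:isometry}, we have $|\psi_j| \leqslant 1$ for all $j$, and $\psi_j = c_j \theta^{-j}$ for $j < q$.

By hypothesis $|c_{n_1-1}| = 1$, so the term $n = n_1$ of the sum in~\eqref{E:ressum} has absolute value $|\tpi|^{-n_1} q^{1-n_1} \geqslant |\tpi|^{-n_1} q^{2-q}$. The other non-zero terms have $n \geqslant n_1 + q-1$, and by~\eqref{E:coeffbound} their absolute values are at most $|\tpi|^{-n_1} q^{n_1 - n} \leqslant |\tpi|^{-n_1} q^{1-q}$. So the sum is not zero.
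\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Delta}]
We apply \S\ref{S:Laurent} to $\varphi$ as in the proof of Theorem~\ref{T:main}, with $\ell = q-1$ and $Q = q^2$, scaling $w$ by $\lambda$. For a class $\cC$ containing $n_0 \equiv n_1 \pmod{q-1}$, the averaging over roots of unity changes neither $\varphi$ nor $S_C$. The set
\[
  S_1 = \lambda^{-1} e_C\bigl( \tpi (\theta^{-1} + \theta^{-2} \FF_q[[1/\theta]]) \bigr)
\]
meets exactly $q$ closed discs of radius $\delta = q^{-2}$, one of which is $\lambda^{-1}B$.

For $h$ the condition in Lemma~\ref{L:residue} holds for all $y$. For $\Delta$ it reads $\binom{q^2-2-y}{q-2} \not\equiv 0$, and by Lucas's theorem it holds when $y \equiv 0$, $-1 \pmod{q}$. These are the classes of the exponents $(q-1)n$ with $n \equiv 0$, $1 \pmod{q}$. By Remark~\ref{R:exponent}, Theorem~\ref{T:dichotomy}(b) holds with $c = q-2$ for all the classes in question. Since $R_C^{q-1} = q$, this is the first assertion, and the others follow from Remark~\ref{R:zeros} and~\eqref{E:gaps}.
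\end{proof}

Our argument does not decide whether the set in~\eqref{E:introDelta} is finite. For general forms, however, the exceptional set in Theorem~\ref{T:main} can be as large as any power of $\log X$.

\begin{exam} \label{Ex:sharp}
Let $N \in A$ be monic of degree $d \geqslant 2$, and let $f(z) = h(Nz)$, a cusp form of weight $q+1$ and type $1$ for $\Gamma_1(N)$. By Theorems~\ref{T:main}(a) and~\ref{T:Delta}, every positive integer congruent to $1$ modulo $q-1$ is admissible for $h$. The same is then true for $f$, because $\Theta^r(f)(z) = N^r \Theta^r(h)(Nz)$. On the other hand $f$ is a power series in $1/C_N(w)$ without constant term, and the coefficient of $u^{n+1}$ in $C_N(w)^{-j}$ is
\[
  \Res_{x=0} \biggl( C_N(x)^{-j} \sum_{C_N(\mu) = 0} (x + \mu)^n \biggr).
\]
The inner sum runs over an $\FF_q$-vector space of dimension $d$, so it vanishes when the sum of the base $q$ digits of $n$ is less than $(q-1)d$ \cite[Lem.~8.8.1]{Goss}. Counting those $n$ with digit sum $(q-1)(d-1)$, we find that $f$ has $\gg (\log X)^{(q-1)(d-1)}$ vanishing admissible coefficients up to $X$.
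\end{exam}

\section{Theta operators and Taylor coefficients} \label{S:Taylor}

We now replace the cusp by a point $z_0 \in \Omega$. The Taylor coefficient $\pd^n f(z_0)$ is of course zero whenever the function $\Theta^n(f)$ is, and we show that it is rarely zero otherwise.

\begin{thm} \label{T:Taylor}
Let $f$ be a form of weight $k \geqslant 1$, let $z_0 \in \Omega$, and put $\rho = |z_0|_i$. Then $|\pd^n f(z_0)| \ll \rho^{-n}$, and there is $c \geqslant 0$ such that, uniformly for $2 \leqslant T \leqslant X$,
\[
  \#\bigl\{ X < n \leqslant 2X \bigm| \Theta^n(f) \neq 0,\ |\pd^n f(z_0)| \leqslant \rho^{-n} q^{-T} \bigr\} \ll \frac{X}{T} (\log T)^c.
\]
In particular, only $O((\log X)^{c+1})$ of the non-zero functions $\Theta^n(f)$, $n \leqslant X$, vanish at~$z_0$.
\end{thm}

\begin{proof}
Let $\varphi(w) = f(z_0 + 1/w)$ and $S = \{ 0 \} \cup \{ 1/(x - z_0) \mid x \in K_\infty \}$. Then $S$ is compact, $R = 1/\rho$, and $a_n = \pd^n f(z_0)$. Suppose that $|w| = R$ and $z = z_0 + 1/w \in \Omega$. If $|z|_i < \rho$, then a point $x \in K_\infty$ nearest to $z$ has $|x - z_0| = \rho$, and so $\dist(w,S) \leqslant |z|_i/\rho^2$. The same inequality holds if $|z|_i \geqslant \rho$, because $0 \in S$. As $|z|_i$ is bounded on this circle, \eqref{E:tempered} follows from Lemma~\ref{L:forms}(a), and Theorem~\ref{T:dichotomy} applies.

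Let $\cC$ be the class of $n_0$ modulo $\ell Q$, and let $0 \leqslant r < Q$ be the residue of $n_0$ modulo~$Q$. For $n \in \cC$ we have $\pd^n = \pd^{n-r} \pd^r$ by Lucas's theorem. So it suffices to show that case (a) of Theorem~\ref{T:dichotomy} forces $\pd^r f = 0$. Consider the holomorphic function on $\Omega$,
\[
  H(z) := (z-z_0)^r\, \pd^{Q-1} \bigl( (z-z_0)^{Q-1-r} f(z) \bigr).
\]
Its Taylor series at $z_0$ consists of those terms of the Taylor series of $f$ whose exponents are congruent to $r$ modulo $Q$. Hence for $|z - z_0| < \rho$,
\begin{equation} \label{E:Taylorsection}
  \sum_{n \in \cC} a_n (z-z_0)^n = \frac{1}{\ell} \sum_{\zeta^\ell = 1} \zeta^{-n_0} H\bigl( z_0 + \zeta(z - z_0) \bigr).
\end{equation}
In case (a) the left side converges and is bounded on $|z - z_0| \leqslant \rho$. By the identity theorem, \eqref{E:Taylorsection} then holds wherever on this disc the terms on the right are defined.

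For each $\zeta \neq 1$ there is at most one $x \in K_\infty$ with $z_0 + \zeta(x - z_0) \in K_\infty$. Indeed two such points would give $\zeta \in K_\infty$, and then $(1-\zeta)z_0 \in K_\infty$, which is false. There are infinitely many $x \in K_\infty$ with $|x - z_0| = \rho$, so we can choose one that is not exceptional for any $\zeta \neq 1$. On a small closed disc $D$ about $x$, the terms of~\eqref{E:Taylorsection} with $\zeta \neq 1$ are holomorphic and thus bounded. It follows that $H$ is bounded on $D \cap \Omega$. By the product rule $H = \sum_{i=r}^{Q-1} P_i\, \pd^i f$ for polynomials $P_i$, with $P_r = (z-z_0)^r$. Lemma~\ref{L:boundary} gives $\pd^r f = 0$, as required.
\end{proof}

\end{document}
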